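\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\style}[1]{{\bf #1}}
\def\Area{\mathrm{area}}

\title{Line-of-Sight Pursuit in Monotone Polygons:\\ A Shorter Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pursuer with line-of-sight visibility chases an evader of equal speed, who always knows her position, in a polygon $Q$ with $n$ vertices. Berry, Beveridge, Butterfield, Isler, Keller, Shine and Wang give strategies with capture time $O(n+\Area(Q))$ for two families, \style{monotone polygons} and \style{scallop polygons}. We give a shorter, self-contained proof for monotone polygons, with the same bound and no extra hypotheses. It uses one fixed search path and one invariant for the chase, and it charges the horizontal moves to disjoint rectangles in $Q$. The theorem for scallop polygons is not reproved here.
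\end{abstract}

\section{Introduction}

Two players take turns in a closed simple polygon $Q$ with $n$ vertices. In each round the evader moves along a segment in $Q$ of length at most one, and then the pursuer does the same. Both know $Q$, and he always knows where she is. She has \style{line-of-sight visibility}, so she learns his position only when the segment joining them lies in $Q$. She \style{captures} him by seeing him from a distance of at most one.

Berry et al.~\cite{berry} have two main theorems about this game. One concerns \style{monotone polygons}, which are swept by a translating line that always meets the polygon in a segment. The other concerns \style{scallop polygons}, where the line rotates about an exterior point instead. We reprove the first. Let $D$ be the geodesic diameter of $Q$.

\begin{theorem}\label{thm:main}
Let $Q$ be a monotone polygon whose vertices are at mutual distance at least one. A line-of-sight pursuer has a deterministic strategy that captures the evader in $O(n+D+\Area(Q))$ rounds. This is $O(n+\Area(Q))$ under the assumption $\Area(Q)\ge D$ made in \cite{berry}.
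\end{theorem}

\style{This paper does not prove the scallop theorem}, so it simplifies only one of the two main results of \cite{berry}. Section~\ref{sec:conclusion} explains where the argument stops.

As in \cite{berry}, the pursuer alternates between searching from left to right and chasing from a horizontal segment that she advances towards the evader. That paper redraws the search path after each escape and keeps track of checkpoints and territories. It also sorts the chase into eight kinds of position, with separate arguments for pockets and chutes. All of this can be dropped, because every chase that fails ends further along the original search path. A single invariant then covers every position.

The proof also treats a case that \cite{berry} leaves open. Its algorithm branches on whether the evader has made an escape move, but a pursuer who has lost sight of him cannot always tell whether he is behind the upper or the lower boundary. Section~\ref{sec:blind} handles this, and it is the only delicate part of the argument.

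\subsection{Related work}

Sgall~\cite{sgall} analysed the turn-based lion and man game, and Isler, Kannan and Khanna~\cite{ikk} carried the lion's strategy over to simple polygons. Klein and Suri~\cite{ks} showed that the spacing of the vertices matters once the pursuers can only see along straight lines. Noori and Isler~\cite{ni} first proved that one such pursuer wins in a monotone polygon, with a much larger time bound. They also introduced \style{rook's strategy}~\cite{terrain}; see \cite{toolkit} for an exposition.

The closest work is \cite{berry}, and we know of no later simplification of it. From it we take the search path, the use of a small horizontal offset to gain height, the step to the column where the evader was last seen, and the idea behind Lemma~\ref{lem:box}. We use none of its results.

\subsection{Environmental assumptions}

The pursuer looks only between moves. She is never told the route of a move or which vertex hides the evader. As in \cite{berry}, she starts at the leftmost vertex; walking there first would add $O(n+D)$ rounds. General position is not needed.

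The diameter must be measured inside $Q$. A narrow zigzag corridor can have area and Euclidean diameter of order $n$ while taking order $n^2$ rounds to traverse.

\section{Pursuit in a Monotone Polygon}

Choose coordinates so that $Q$ lies between the graphs of two piecewise linear functions. These are the \style{lower chain} $\Pi_L$ and the \style{upper chain} $\Pi_U$, which meet only at the leftmost vertex $v_1$ and the rightmost vertex $v_n$. The \style{column} of a point $Z$ is its coordinate $x(Z)$.

A segment with both ends in $Q$ leaves $Q$ exactly when, at a column strictly between its ends, it passes strictly above an upper vertex or strictly below a lower vertex. We say that this vertex \style{blocks} the segment. In particular, a segment that runs between two paths in $Q$ lies in $Q$.

In any round, $P$ and $E$ are the starting positions of the pursuer and the evader, and $P'$ and $E'$ are their final positions.

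\begin{lemma}\label{lem:box}
Suppose that $Z\in Q$ satisfies $x(E')\le x(Z)\le x(E)$ and $y(E')\le y(Z)\le y(E)$. Then $E$ and $E'$ are both within distance one of $Z$, and $Z$ sees at least one of them.
\end{lemma}

\begin{proof}
The point $Z$ lies in the axis-parallel rectangle with diagonal $EE'$, which gives the distances. By symmetry, assume that $Z$ is on or below $EE'$. A vertex blocking $ZE$ or $ZE'$ is then a lower vertex, above that segment and not above $EE'$. It therefore lies in the rectangle, strictly between the vertical sides. If both segments were blocked, there would be such a vertex on each side of $Z$, and these two would be less than one unit apart.
\end{proof}

\subsection{Overview}

The pursuer has a \style{Search Mode} and a \style{Rook Mode}. In either mode, if she sees $E'$ within distance $2$, she steps towards him and wins. We omit this rule from the algorithms, and assume that $|PE'|>2$ whenever she sees $E'$ from $P$.

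Let $N$ be the largest number of points at mutual distance at least one in a $10\times10$ square. Put $K=(2N+4)^2$ and $\delta=1/K$. These are absolute constants, and $\delta<1/8$.

\begin{definition}
Suppose that the pursuer sees $E'$. Let $W$ be a point directly below $E'$ with $PW\subset Q$, $|PW|\le1$ and $|WE'|>3/2$. The upward \style{push} along $PW$ is the move to
\[
P'=\tfrac14P+\tfrac34W+(0,\delta).
\]
Downward pushes are defined by reflection.
\end{definition}

The triangle $PWE'$ lies in $Q$ and contains $P'$, and $|PP'|\le\frac34+\delta$. So a push is a legal move, after which she still sees the evader.

Each visit to Rook Mode begins with a push. We call the visit, including this push, a \style{phase}.

\subsection{Search Strategy}

\begin{definition}
The \style{search path} $\Pi$ goes from $v_1$ to $v_n$. It runs horizontally to the right whenever it can do so inside $Q$, and otherwise follows the edge that is in its way.
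\end{definition}

Thus $\Pi$ rises only along $\Pi_L$ and falls only along $\Pi_U$. It bends at most once between consecutive vertex columns.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(a)] The leftward ray from any point of $\Pi$ meets each chain before it leaves $Q$.
\item[(b)] If the leftward ray from $R\in\Pi_L$ meets $\Pi_U$ before it leaves $Q$, then $R\in\Pi$.
\item[(c)] The length of $\Pi$ is at most $2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $Z\in\Pi$, let $Y$ be the last point of $\Pi\cap\Pi_U$ at or before $Z$. The path does not fall between $Y$ and $Z$. So the ray stays on or above $\Pi$ as far as the column of $Y$, where it is on or above $\Pi_U$. The lower chain is symmetric.

(b) Suppose that $\Pi$ passed strictly above $R$. The ray from that point of $\Pi$ would run strictly above the ray from $R$, and would leave $Q$ without meeting $\Pi_L$. This contradicts (a).

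(c) Each rise of $\Pi$ ends on $\Pi_L$, and each fall ends on $\Pi_U$. A shortest path from $v_1$ to $v_n$ passes on or above the former points and on or below the latter. So it travels at least as far as $\Pi$ vertically, as well as horizontally.
\end{proof}

Cut $\Pi$ at its bends, at the vertex columns, and at enough further points to give every piece length at most $1/2$. The $O(n+D)$ cut points are the \style{stops}. In Search Mode we maintain $P\in\Pi$ and $x(P)\le x(E)$. If $P=v_n$, the evader is already caught. Otherwise let $P^+$ be the next stop.

\begin{algorithm}[ht]
\caption{One round of Search Mode}
\begin{algorithmic}[1]
\If{she sees $E'$ and $x(E')<x(P^+)$}
\State $W\gets$ the point in his column on $PP^+$ or on the leftward ray from $P$
\State Push towards him along $PW$, and enter Rook Mode
\Else
\State Move to $P^+$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
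If $x(E')<x(P^+)$, then the pursuer sees $E'$, and either she captures him or the push is defined. In particular, a move to $P^+$ never passes the evader's column.
\end{lemma}

\begin{proof}
The part of $Q$ between the columns of $P$ and $P^+$ is convex. If $E'$ lies there, she sees him, and $|PW|\le1/2$ gives $|WE'|>3/2$.

Otherwise his move crosses her column from right to left. If it passes through $P$ he is caught, so by symmetry assume that it passes above $P$. If $y(E')\le y(P)$, then Lemma~\ref{lem:box} applies with $Z=P$. She did not see $E$, since the game would have ended. So she sees $E'$ and captures him.

If $y(E')>y(P)$, then his move lies strictly above $PW$. Hence $PW$ misses $\Pi_U$, and $PW\subset Q$ by Lemma~\ref{lem:path}(a). The segment $PE'$ runs between $PW$ and his move, so she sees him. Finally, $|PW|\le1$ gives $|WE'|>\sqrt3$.
\end{proof}

The \style{base} of the new phase is the point $A\in\Pi$ given by $A=\frac14P+\frac34W$ if $W\in PP^+$, and by $A=P$ otherwise. The push ends at vertical distance $\delta$ from the leftward ray from $A$.

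\subsection{Rook's Strategy}

We describe a phase that begins with an upward push. Downward phases are mirror images.

The \style{frontier} $H$ is the horizontal segment through the pursuer that extends to the first boundary point in each direction. It is redrawn whenever she gains height, and all heights are measured from it. Each frontier lies above the previous one, or above the ray from the base. So its left end is always on $\Pi_U$, and within a phase this end only moves to the right.

Let $R$ be the right end of $H$, and let $\rho=x(R)$. The evader is \style{inside} if $x(E)<\rho$, and \style{outside} otherwise. His \style{mark} is $\xi=\min\{x(E),\rho\}$, and the pursuer's \style{lag} is $|\xi-x(P)|$.

\begin{definition}
An inside evader is \style{screened} if there is a point $B$, no higher than $H$, such that $|x(B)-x(P)|\le1$, the column of $E$ lies between those of $P$ and $B$, and an upper vertex blocks $EB$.
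\end{definition}

\begin{definition}
The players are in \style{rook position} when the pursuer knows $\xi$ and the following hold.
\begin{enumerate}
\item[(R1)] The lag is at most $1$. Every upper vertex strictly between the columns $x(P)$ and $\xi$ has height greater than $1$.
\item[(R2)] If he is inside, then she sees him and $y(E)>1$. Moreover, either the lag is at most $1/4$ or he is screened.
\item[(R3)] If he is outside, then $R\in\Pi_L$. Moreover, either $y(E)>1$ or a lower vertex blocks $RE$.
\end{enumerate}
\end{definition}

The next move of an inside evader stays strictly above the level of $H$. So he cannot reach the column of its left end, and he can get outside only if $R\in\Pi_L$. If he is screened, he cannot reach the column of $B$ either, since passing under the blocking vertex would take him below $B$. Hence
\begin{equation}\label{eq:screen}
\text{a screened evader moves to a point with }|x(E')-x(P)|\le1.
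\end{equation}

\begin{algorithm}[ht]
\caption{One round of Rook Mode}
\begin{algorithmic}[1]
\If{she sees $E'$}
\If{$E'$ is outside and $|PR|\le1$}
\State Move to $R$
\ElsIf{$|x(E')-x(P)|\le1$}
\State Push along $PW$, where $W$ is the point of $H$ below $E'$
\Else
\State \style{Run} one unit towards him along $H$
\EndIf
\Else
\State Make a \style{blind move} to the column $\xi$ of his previous mark
\EndIf
\State If she is now at $R$ and he is outside, return to Search Mode
\end{algorithmic}
\end{algorithm}

A blind move is horizontal, with one exception. If $E$ is inside, $y(E)\ge3$ and the lag is at most $\sqrt{1-\delta^2}$, then she also \style{rises}. The rise is $\delta$, unless the first lower vertex that is to her right and above $H$ has height less than $\delta$. In that case she rises to the height of this vertex, and we call the rise \style{short}.

\begin{lemma}\label{lem:rook}
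Throughout a phase, the pursuer's moves are legal and leave the players in rook position, unless they capture the evader or end the phase. A phase that ends leaves her on $\Pi$, with $x(P)\le x(E)$.
\end{lemma}

The first assertion is proved in Lemmas~\ref{lem:sight} and~\ref{lem:blind}. The second follows from Lemma~\ref{lem:path}(b), because $H$ joins $R\in\Pi_L$ to the upper chain.

\subsubsection{Moves Made in Sight}

\begin{lemma}\label{lem:sight}
Every push, including the first of a phase, ends in rook position. In Rook Mode, the push in line 5 is defined. A run occurs only if $E$ is inside and not screened. It is directed to the side of $P$ on which $E$ lies, and it ends in rook position.
\end{lemma}

\begin{proof}
After a push the lag is at most $1/4$. Between the columns of $P'$ and $E'$, the old line of sight $PE'$ is more than $\frac34\cdot\frac32-\delta>1$ above $P'$. Therefore so are $E'$ and all upper vertices in those columns. If he is outside, then this line passes strictly above the new $R$, so $R\in\Pi_L$. This gives (R1)--(R3).

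Now consider a round of Rook Mode in which she sees $E'$, and put $e=|x(E')-x(P)|$. If $E$ is outside, then $|PR|\le1$. Either she moves to $R$, or he has passed over $R$ and come inside, in which case $e\le1$ and $y(E')\ge-1$. If $E$ is inside, then $y(E')>0$. So in line 5 the inequality $|PE'|>2$ gives $y(E')>\sqrt3$. His move then stays above the level of $H$, so $W\in H$ and the push is defined.

A run needs $e>1$. By the above and \eqref{eq:screen}, $E$ is then inside and not screened, and it lies on the same side of $P$ as $E'$. By (R2) we have $e\le5/4$, so $y(E')>3/2$ and the line $PE'$ has slope greater than $6/5$ in absolute value. After the run the lag is at most $1/4$, and the rest of that line has height greater than $1$. If he is inside she still sees him, since $P'E'$ runs between $H$ and $PE'$. Again (R1)--(R3) follow.
\end{proof}

\subsubsection{Blind Moves}\label{sec:blind}

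The evader can disappear in three ways, shown in Figure~\ref{fig:blind}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\begin{scope}
\draw (-.4,0)--(2.2,0);
\draw[thick] (-.3,2.9)--(.95,1.45)--(1.15,3);
\draw[dashed] (0,0)--(1.2,1.5);
\draw[-latex] (1.2,1.5)--(1.48,2.62);
\fill (0,0) circle (1.5pt) node[below] {$P$};
\fill (1.2,1.5) circle (1.5pt) node[right] {$E$};
\fill (1.5,2.7) circle (1.5pt) node[right] {$E'$};
\node at (.9,-.9) {\scriptsize (a)};
\end{scope}
\begin{scope}[shift={(4,0)}]
\draw (-.4,0)--(2.2,0);
\draw[thick] (-.3,2.9)--(.55,1.1)--(.7,3);
\draw[dashed] (0,0)--(1.5,1.7);
\draw[-latex] (1.5,1.7)--(.91,2.245);
\fill (0,0) circle (1.5pt) node[below] {$P$};
\fill (1.5,1.7) circle (1.5pt) node[right] {$E$};
\fill (.85,2.3) circle (1.5pt) node[above right] {$E'$};
\node at (.9,-.9) {\scriptsize (b)};
\end{scope}
\begin{scope}[shift={(8,0)}]
\draw (-.4,0)--(1.2,0);
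\draw[thick] (1.15,-.45)--(1.35,1.45)--(2.2,.2);
\draw[dashed] (0,0)--(.4,2);
\draw[-latex] (.4,2)--(1.82,1.527);
\fill (0,0) circle (1.5pt) node[below] {$P$};
\fill (1.2,0) circle (1.5pt) node[right] {$R$};
\fill (.4,2) circle (1.5pt) node[above] {$E$};
\fill (1.9,1.5) circle (1.5pt) node[right] {$E'$};
\node at (.9,-.9) {\scriptsize (c)};
\end{scope}
\end{tikzpicture}
\caption{The evader (a) continues, (b) doubles back, or (c) leaves. Not to scale.}
\label{fig:blind}
\end{figure}

\begin{lemma}\label{lem:blind}
A blind move is legal. Unless it captures the evader or ends the phase, it ends in rook position, and one of the following holds.
\begin{enumerate}
\item[(a)] He \style{continues}: $E$ and $E'$ are inside, and he moves away from her column, or vertically, climbing at least as far as he moves sideways. If he was screened, he remains so.
\item[(b)] He \style{doubles back}: $E'$ is inside, strictly between the columns $x(P)$ and $\xi$, and he is now screened.
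\item[(c)] He \style{leaves}: $E$ is inside and $E'$ is outside.
\end{enumerate}
In (a) and (b), an upper vertex blocks $PE'$. The status of $E'$ refers to the frontier after her move.
\end{lemma}

\begin{proof}
Suppose first that $E$ is inside. Her move runs between $H$ and $PE$, so it is legal, and it ends directly below $E$. His move lies above the new frontier. If $E'$ is inside, then $P'E'$ runs between the two, so she sees him. Either way she learns the new mark, and the new lag is at most $1$.

If she rises, both $E$ and $E'$ have height greater than $1$ above the new frontier. If she does not rise, we have the following fact:
\begin{equation}\label{eq:high}
\text{if an upper vertex blocks }PE',\text{ then }y(E')>1.
\end{equation}
Indeed, the vertex is lower than $E'$. Either it is covered by (R1), or it lies on or above the move $EE'$, which then climbs from $y(E)>1$. Note also that the new (R1) holds whenever both ends of his move have height greater than $1$. There are two cases.

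\smallskip\noindent{\bf Case 1: $E'$ is inside.}
By the choice of the rise, no lower vertex between the columns of $P$ and $E'$ is above the old frontier. So an upper vertex blocks $PE'$, and $E'$ has height greater than $1$. The segment $PE'$ does not run below his move, so $E$ and $E'$ are strictly on the same side of $P$. If $E'$ is in a nearer column than $E$, then he has doubled back, and he is screened with $B=P$.

Otherwise $E'$ is above the line $PE$, since $PE'$ does not run below the path $PEE'$. The absolute slope of that line exceeds the reciprocal of the lag. So his horizontal displacement is at most the lag, and at most his gain in height. In particular, the lag does not grow. If an upper vertex screened him, he has moved up and towards it. He cannot pass it, because it is lower than he is, so it still screens him. This proves (a) and (R2).

\smallskip\noindent{\bf Case 2: $E'$ is outside.}
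His move passes strictly above the new $R$, so $R\in\Pi_L$. We are done if $E'$ has height greater than $1$. Otherwise she did not rise, and by \eqref{eq:high} a lower vertex $c$ blocks $PE'$. This vertex is above $H$, so $x(c)>\rho$ and $c$ blocks $RE'$ as well. This proves (R3).

For (R1), suppose that an upper vertex $u$ has $x(E)<x(u)<\rho$ and $y(u)\le1$. Put $x_0=\max\{x(P),x(E)\}$. The old (R1) gives $x(u)\ge x_0$. Let $F=(x_0,0)$ and $T=(x_0,1)$, and let $G$ be the point of $FE'$ in the column of $c$. The evader's move descends, passing under $u$ and then over $c$. Hence $y(G)<y(c)\le y(u)\le1$, and
\[
|uc|<|TG|\le\max\{|TF|,|TE'|\}\le\max\{1,|EE'|\}=1.
\]
This contradicts the spacing of the vertices.

\smallskip
Now suppose that $E$ is outside, so that she moves along $H$ to $R$. If $E'$ is outside, the phase ends. Otherwise his move passes over $R$ from right to left.

If $y(E')\le0$, then $0\le y(E)\le1$, so $R$ does not see $E$ by (R3). Lemma~\ref{lem:box} with $Z=R$ shows that she captures him.

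If $y(E')>0$, then $RE'$ runs between $H$ and his move, so she now sees him. The segment $PE'$ lies above $H$, so it is blocked by an upper vertex and does not run below his move. Hence $x(P)<x(E')<\rho$. He has doubled back, and he is screened with $B=P$. By (R1) the blocking vertex has height greater than $1$, and therefore so does $E'$. The new (R1) is contained in the old one.
\end{proof}

To stay hidden, the evader needs a supply of new vertices. Since these are spaced apart, he must eventually allow the pursuer to rise.

\begin{lemma}\label{lem:rise}
No phase contains $K$ consecutive blind moves without a rise.
\end{lemma}

\begin{proof}
Suppose that rounds $1,\dots,K$ are such moves, so that $H$ is fixed. Let $E_k$ be his position after round $k$, and let $\xi_k$ be its mark. We consider only the rounds $3\le k<K$. In round $k$ she moves from column $\xi_{k-2}$ to column $\xi_{k-1}$.

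If $E_k$ is inside, it is hidden by an upper vertex $u_k$ strictly between the columns $\xi_{k-2}$ and $\xi_k$. This vertex lies on or above one of his last two moves, so
\[
y(E_k)-2\le y(u_k)<y(E_k).
\]
We show that all the $u_k$ lie in a $10\times10$ square.

First we bound the heights. If $E_k$ is inside, then the absence of a rise in round $k+1$ means that $y(E_k)<3$ or $|\xi_k-\xi_{k-1}|>\sqrt{1-\delta^2}$. In the second case, his move to $E_k$ changed his height by less than $\delta$. If $E_{k-1}$ is outside, the same is true of the move before, because $\xi_{k-2}<\xi_k<\xi_{k-1}$. So each inside position has height less than $3$, or else differs in height from the previous inside position by less than $\delta$ per round. Since $K\delta=1$, the inside heights all lie in $(1,6)$ or all lie within $1$ of each other.

Next we bound the columns. Divide the rounds into \style{legs}, the maximal stretches in which the mark travels in one direction; a vertical move keeps the direction. In a leg he doubles back at most once, then continues some number of times, and then leaves at most once. Continuing moves climb at least as fast as they advance, so a leg spans at most $1+5+1=7$ units.

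Any leg after the first is a single leaving move or starts with a doubling back, say in round $k$. In the latter case $u_k$ is strictly within the span of the previous leg. He is higher than $u_k$ and keeps climbing, so he can pass it only by leaving. Thus each leg stays within the span of the previous one, except that a leaving move may carry the mark up to one unit further, to $\rho$. So the $u_k$ lie in a $10\times10$ square, and at most $N$ of them are distinct.

A leftward leg that starts by doubling back ends to the right of its vertex $u_k$. That vertex is to the right of the end of the previous leftward leg. Hence there are at most $N+1$ leftward legs, and at most $2N+3$ legs in all. Within a leg, alternate continuing moves have their vertices in disjoint intervals of columns, so the leg has at most $2N+2$ rounds. Therefore $K-3\le(2N+3)(2N+2)$, contrary to the choice of $K$.
\end{proof}

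\subsection{Catching the Evader}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:search} and~\ref{lem:rook}, the pursuer can follow her strategy until she captures the evader. We bound the number of moves of each kind. It suffices to treat upward phases and double the counts.

If a frontier has its right end on $\Pi_U$, then so do all later ones, and the phase never returns to Search Mode. Otherwise the right end moves to the right along $\Pi_L$. So a phase that ends does so at a point $R\in\Pi$ to the right of its base, and its frontiers are no higher than $R$ and no further right. Moreover:
\begin{quote}
$(*)$\quad Every frontier of a later upward phase either lies at least $\delta$ above $R$, or has no point to the left of $R$.
\end{quote}
Indeed, if such a frontier extends to the left of $R$, then so does the first frontier of its phase. The leftward ray from the base of that phase then reaches the column of $R$ without meeting $\Pi_U$. By Lemma~\ref{lem:path}(a) it is still in $Q$ there, so it is at least as high as $R$. This proves $(*)$.

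\smallskip\noindent{\bf Search moves.}
The pursuer's progress along $\Pi$ is never undone, so she moves to each stop at most once. This takes $O(n+D)$ rounds.

\smallskip\noindent{\bf Pushes and rises.}
The height gained in a phase that ends is at most the length of $\Pi$ between its base and $R$. These arcs do not overlap, and the last phase gains at most $D$. By Lemma~\ref{lem:path}(c) there are $O(D)$ pushes and rises of size $\delta$. Consequently there are $O(D)$ phases, and $O(D)$ moves that end a phase.

A short rise brings the frontier to the height of a lower vertex $v$, which cannot shorten another rise in that phase. If the phase ends, then $R$ is at least as high as $v$ and at least as far right. By $(*)$, $v$ shortens no later rise either. So there are $O(n)$ short rises.

\smallskip\noindent{\bf Runs.}
To each run assign the rectangle of width $1/2$ and height $\delta$ that stands on the second half of the run. It lies between $H$ and the line of sight $PE'$, whose absolute slope exceeds $1$. So it lies in $Q$. We claim that these rectangles have disjoint interiors.

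Consider two consecutive runs in one phase with no push between them. Only blind moves separate them. If the evader left or doubled back in one of those rounds, he would be outside or screened from then on, by Lemma~\ref{lem:blind}. The second run would then be impossible, by Lemma~\ref{lem:sight}. So he only continued, and the pursuer moved in one direction from the first run through the second.

Thus runs in one phase that are not separated by a push cover disjoint columns. Runs separated by a push differ in height by at least $\delta$. Rectangles from different phases are separated by $(*)$. This proves the claim, so there are $O(\Area(Q))$ runs.

\smallskip\noindent{\bf Blind moves without a rise.}
By Lemma~\ref{lem:rise}, fewer than $K$ of these follow each move counted above.

\smallskip
The game therefore lasts $O(n+D+\Area(Q))$ rounds.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

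The monotone theorem of \cite{berry} needs only one search path and one chase invariant. The bound has three sources: the stops along the path, the height gained against the path's length, and a packing of rectangles above the runs.

We have not found a comparably short proof for scallop polygons. An evader who is nearer to the centre than the pursuer can turn about it faster, so she cannot stay on his sweep line. If she follows him along a straight frontier instead, the region beyond it is no longer vertically convex. He can then hide under an overhang, where a step to his last column does not reveal him. The search that follows must pause at the sweep lines through vertices, and later searches may pause at the same lines, so our count of the stops does not carry over. These remarks only locate the difficulty. They neither prove nor refute the scallop theorem.

\end{document}
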